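# A SHORT PROOF OF ASYMPTOTIC NORMALITY IN DESIGNS GENERATED BY A TWO-COLOR, RANDOMLY REINFORCED URN

Claude

*Autonomous unpublished manuscript*

This paper gives a short, self-contained proof of a theorem of May and Flournoy on designs driven by a randomly reinforced urn. The theorem says that the two standardized sample means are jointly asymptotically normal, in the mixing sense, even when one treatment receives a vanishing fraction of the patients. The exact growth rates of the sample sizes, on which it rests, are derived from one telescoping inequality. Normality then follows from an identity of Wald's type, once the final sample sizes have been predicted from a negligible initial group of patients. No polynomial lower bound, branching process or martingale central limit theorem is used. The limit law of the two-sample test statistic is recovered as well.

**1. Introduction.** This paper concerns inference after a clinical trial in which patients are allocated to two treatments, $B$ and $W$, by a randomly reinforced urn (*RRU*). The color of a drawn ball decides the treatment, and the patient's response decides how many balls of that color are added. The treatment with the larger mean reinforcement is eventually given to almost all patients [10]. When the means are equal, the limiting allocation is random. In neither case do the allocation proportions approach a constant in $(0,1)$.

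May and Flournoy [7] found the exact orders of the two sample sizes, and deduced that the sample means are nevertheless jointly asymptotically normal. Their proof takes from earlier work the convergence of the urn proportion and the independence of the observed responses. A lemma in four parts then gives polynomial lower bounds for both colors. These bounds allow a convergence criterion of [11] to be applied to a logarithmic ratio. The last step invokes a multivariate martingale central limit theorem with random limiting covariance, based on [4].

Other proofs of the rates, valid for more general urns, are available. Zhang, Hu, Cheung and Chan [17] use the branching process embedding of [1] and the $L\log L$ theorem for such processes. For normality they use the same martingale central limit theorem as [7]. Janson [5] also works through the embedding. The discrete-time arguments in the appendix of [16] and in [15] again begin by bounding the growth of each color from below.

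The first part of the present proof, in Sections 2 and 3, shows that this preliminary stage can be omitted. The squared relative increments of a color have a sum that is bounded by a constant, whatever the sequence of draws. This bound controls the remainder in the expansion of the logarithm, the martingale term of that expansion, and the passage from numbers of balls to numbers of patients. The logarithmic expansion is found in [7, 11, 16], and the random time scale that we use appears in [17]. The closest precedent for the bound is in Lamberton, Pagès and Tarrès [6], who control the logarithmic remainder pathwise when both colors receive the same nonrandom reinforcement. Our observation is that the one bound serves all three purposes.

The second part, in Section 4, proves asymptotic normality. Because of the rates, a negligible initial group of patients predicts both final sample sizes with vanishing relative error. Given this group, the characteristic function of the estimators can be read from a bounded product whose mean is exactly one. The ingredients are classical. The product is Wald's [13], and truncated products of mean one are familiar from [4, 8]. Discarding an initial segment is a standard device in the study of mixing and of randomly indexed sums [2, 3, 9, 12].

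Section 5 treats the test statistic, and Section 6 discusses the scope of the method. The main result, Theorem 4.1, is Theorem 4.1 of [7]. Our Theorem 3.1 contains their Theorems 3.2 and 3.3 and Corollary 2, and our Theorem 5.1 is their Theorem 5.1. The contribution lies in the proofs, which are collected in the Appendix and use no earlier result about urns or adaptive designs.

**2. The model and a preliminary result.** On a probability space $(\Omega,\mathcal F,P)$, let $(Y_B(n),Y_W(n))$, $n\ge1$, be i.i.d. pairs of potential responses. The index $j$ always ranges over $\{B,W\}$. Let $\delta_j(n)$ indicate that patient $n$ receives treatment $j$, so that $\delta_B(n)+\delta_W(n)=1$, and put $N_j(n)=\sum_{k=1}^n\delta_j(k)$.

Write $\mathcal F_n$ for the $\sigma$-algebra generated by the first $n$ allocations and observed responses. Then $\mathcal G_n=\mathcal F_{n-1}\vee\sigma(\delta_B(n))$ is the information available just before the $n$th response. As in [7], a patient's potential responses are independent of this information:

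$$(Y_B(n),Y_W(n))\ \text{ is independent of }\ \mathcal G_n. \tag{2.1}$$

Fix real numbers $b,w>0$ and a measurable function $U$ such that $0\le U(Y_j(1))\le\beta$ a.s., for a constant $\beta$. The amounts of black and white in the urn are

$$B_n=b+\sum_{k=1}^n\delta_B(k)U(Y_B(k)),\qquad W_n=w+\sum_{k=1}^n\delta_W(k)U(Y_W(k)).$$

With $T_n=B_n+W_n$, the *RRU*-design is the rule

$$P(\delta_B(n+1)=1\mid\mathcal F_n)=Z_n:=B_n/T_n. \tag{2.2}$$

Let $m_j=\mathbf E\,U(Y_j(1))$, and label the treatments so that $m_B\ge m_W$. We write $u_n\sim v_n$ when $u_n/v_n\to1$.

The key estimate is the following. It holds for white too, with $w$ in place of $b$.

PROPOSITION 2.1. *The relative increments $x_n=(B_n-B_{n-1})/B_{n-1}$ satisfy*

$$\sum_{n\ge1}x_n^2\le\frac\beta b\Bigl(1+\frac\beta b\Bigr)\qquad a.s.$$

Besides basic facts on characteristic functions and convergence in distribution, the main argument needs two textbook results (see [14]). The first is that a martingale bounded in $L^2$ converges a.s. and in $L^2$. The second is Kronecker's lemma: if $0<v_n\uparrow\infty$ and $\sum_n u_n/v_n$ converges, then $(u_1+\dots+u_n)/v_n\to0$.

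**3. Rates of growth of $N_B(n)$ and $N_W(n)$.** This section gives the exact orders of the sample sizes and of the urn composition.

THEOREM 3.1. *Let $m_B\ge m_W>0$. Then $B_n/W_n^{m_B/m_W}$ converges a.s. to a random variable $\psi\in(0,\infty)$. Moreover:*

(i) *if $m_B>m_W$, there is a random variable $\eta\in(0,\infty)$ such that, a.s.,*

$$\frac{N_B(n)}n\to1,\qquad\frac{N_W(n)}{n^{m_W/m_B}}\to\eta^2,\qquad\frac{1-Z_n}{n^{m_W/m_B-1}}\to\frac{m_W}{m_B}\,\eta^2;$$

(ii) *if $m_B=m_W$, then $Z_n$ and $N_B(n)/n$ converge a.s. to the same random variable $Z_\infty$, and $P(0<Z_\infty<1)=1$.*

The theorem follows from a statement about one color at a time. Define

$$H_n=\sum_{k=1}^n\frac1{T_{k-1}},$$

which tends to infinity because $T_k\le b+w+\beta k$. On this common time scale, each color grows exponentially at its own rate.

THEOREM 3.2. *If $m_B>0$, there is a random variable $c_B\in(0,\infty)$ such that*

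$$B_n/m_B\sim N_B(n)\sim c_B\,e^{m_BH_n}\qquad a.s.$$

*If $m_W>0$, the same holds with $W$ in place of $B$.*

REMARK 1. The condition $m_W>0$ is implicit in the rates of [7], and it cannot be dropped. If $m_B>m_W=0$, then $N_B(n)\sim n$ and $N_W(n)\sim(w/m_B)\log n$ a.s. If $m_B=m_W=0$, then $N_B(n)/n\to b/(b+w)$ a.s. We verify these two cases in the Appendix, so that Theorems 4.1 and 5.1 need no positivity assumption on $m_B$ and $m_W$.

**4. Asymptotic normality.** From now on, $Y_j(1)$ has mean $\mu_j$ and variance $\sigma_j^2\in(0,\infty)$. The sample means and their standardized versions are

$$\hat Y_j(n)=\frac1{N_j(n)}\sum_{k=1}^n\delta_j(k)Y_j(k),\qquad R_j(n)=\frac{\sqrt{N_j(n)}}{\sigma_j}\bigl(\hat Y_j(n)-\mu_j\bigr).$$

A statistic is set to zero when a denominator vanishes. For the statistics considered here, that event has probability tending to zero.

DEFINITION 4.1. Random vectors converge to a law $\mathcal L$ in the *mixing* sense if they converge in distribution to $\mathcal L$ under $P(\cdot\mid A)$, for every $A\in\mathcal F$ with $P(A)>0$.

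THEOREM 4.1. *In the RRU-design, whether or not the mean responses are equal,*

$$(R_B(n),R_W(n))\to^d\mathcal N(\mathbf 0,\mathbf I)\qquad(\text{mixing}).$$

The urn enters this theorem only through the growth of the sample sizes, as the next result shows.

PROPOSITION 4.2. *Consider any allocation rule satisfying* (2.1). *Suppose that there are positive constants $a_j(n)\to\infty$ such that each $N_j(n)/a_j(n)$ converges a.s. to a random variable in $(0,\infty)$. Then the conclusion of Theorem 4.1 holds.*

**5. Testing the equality of the means.** To test $\mu_B=\mu_W$ against $\mu_B>\mu_W$, estimate the variances by

$$\hat\sigma_j^2(n)=\frac1{N_j(n)}\sum_{k=1}^n\delta_j(k)\bigl(Y_j(k)-\hat Y_j(n)\bigr)^2.$$

Put $D_n=(\sigma_B^2/N_B(n)+\sigma_W^2/N_W(n))^{1/2}$, and let $\hat D_n$ be the same expression with the estimated variances.

THEOREM 5.1. *In the RRU-design, under either hypothesis,*

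$$\zeta(n)=\frac{\hat Y_B(n)-\hat Y_W(n)-(\mu_B-\mu_W)}{D_n}\to^d\mathcal N(0,1)\qquad(\text{mixing}).$$

*This remains true when $D_n$ is replaced by $\hat D_n$.*

The usual statistic $\zeta_0(n)=(\hat Y_B(n)-\hat Y_W(n))/\hat D_n$ is therefore asymptotically standard normal under the null hypothesis. Under the alternative, it is the sum of a term with a standard normal mixing limit and the shift $(\mu_B-\mu_W)/\hat D_n$. When $m_B>m_W>0$, this shift divided by $n^{m_W/(2m_B)}$ tends in probability to $\eta(\mu_B-\mu_W)/\sigma_W$. This follows from Theorem 3.1 and the consistency of $\hat\sigma_j^2(n)$, proved in the Appendix.

**6. Discussion.** The almost sure convergence of $Z_n$, the dominance of the better treatment and the divergence of both sample sizes are inputs to the proof in [7]. Here all three are consequences of Theorem 3.2. The independence of the observed responses is not needed at all. In the proof of normality, no Lindeberg condition or maximal inequality appears, because the product used there has mean one exactly.

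The number of colors plays no role. Theorem 3.2 treats each color separately, and Proposition 4.2 uses only that each patient receives a single treatment. The same proofs therefore give the multi-treatment rates and joint normality of [17] when the reinforcements are bounded. The longer arguments of [17] yield more in other directions: they allow an $L\log L$ moment condition and give information on the law of $\eta$. Neither question is part of the theorems of [7], and neither is addressed here.

## APPENDIX: PROOFS

PROOF OF PROPOSITION 2.1. Since $0\le B_n-B_{n-1}\le\beta$ and $B_{n-1}\ge b$,

$$x_n^2=(B_n-B_{n-1})\frac{B_n}{B_{n-1}}\Bigl(\frac1{B_{n-1}}-\frac1{B_n}\Bigr)\le\beta\Bigl(1+\frac\beta b\Bigr)\Bigl(\frac1{B_{n-1}}-\frac1{B_n}\Bigr).$$

Sum over $n$. $\square$

PROOF OF THEOREM 3.2. By (2.1) and (2.2),

$$\mathbf E(x_k\mid\mathcal G_k)=\frac{m_B\delta_B(k)}{B_{k-1}},\qquad\mathbf E(x_k\mid\mathcal F_{k-1})=\frac{m_B}{T_{k-1}}.$$

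Hence the partial sums of both series

$$\sum_k\Bigl(x_k-\frac{m_B}{T_{k-1}}\Bigr),\qquad\sum_k\Bigl(x_k-\frac{m_B\delta_B(k)}{B_{k-1}}\Bigr) \tag{A.1}$$

are $(\mathcal F_n)$-martingales. Subtracting a conditional mean does not increase a second moment, and $\sum_k\mathbf Ex_k^2<\infty$ by Proposition 2.1. So both martingales are bounded in $L^2$, and both series converge a.s.

Since $B_n=b\prod_{k\le n}(1+x_k)$,

$$\log\frac{B_n}b-m_BH_n=\sum_{k=1}^n\Bigl(x_k-\frac{m_B}{T_{k-1}}\Bigr)-\sum_{k=1}^n\bigl(x_k-\log(1+x_k)\bigr).$$

The last sum converges by Proposition 2.1, because $0\le x-\log(1+x)\le x^2/2$ for $x\ge0$. Thus $B_ne^{-m_BH_n}$ has a.s. a limit in $(0,\infty)$, which we denote by $m_Bc_B$. In particular, $B_n\uparrow\infty$.

Kronecker's lemma, applied to the second series in (A.1) with $v_k=B_{k-1}$, now gives

$$\frac{B_n-b-m_BN_B(n)}{B_{n-1}}\to0\qquad\text{a.s.}$$

Hence $m_BN_B(n)\sim B_n$. The argument for white is identical. $\square$

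PROOF OF THEOREM 3.1. Theorem 3.2 gives the first assertion, with $\psi=m_Bc_B/(m_Wc_W)^{m_B/m_W}$.

If $m_B>m_W$, it also gives $n=N_B(n)+N_W(n)\sim N_B(n)\sim c_Be^{m_BH_n}$. Therefore $N_W(n)\sim c_W(n/c_B)^{m_W/m_B}$ and $1-Z_n=W_n/T_n\sim m_WN_W(n)/(m_Bn)$, which proves (i).

If $m_B=m_W$, both $Z_n$ and $N_B(n)/n$ tend to $c_B/(c_B+c_W)$, which proves (ii). $\square$

PROOF OF REMARK 1. If $m_B=m_W=0$, the urn never changes, the allocations are i.i.d., and the strong law applies.

Let $m_B>m_W=0$, so that $W_n=w$. Lévy's form of the Borel–Cantelli lemma [14] states that the number of occurrences of adapted events is a.s. asymptotic to the sum of their conditional probabilities, wherever that sum diverges. Hence $N_W(n)\sim wH_n$. By Theorem 3.2, $T_n\to\infty$, so $H_n=o(n)$ and $N_B(n)\sim n$. The same theorem then gives $T_n\sim m_Bn$, and so $H_n\sim(\log n)/m_B$. $\square$

PROOF OF PROPOSITION 4.2. Let $X_j(k)=(Y_j(k)-\mu_j)/\sigma_j$ and $S_j(n)=\sum_{k\le n}\delta_j(k)X_j(k)$, so that $R_j(n)=S_j(n)/\sqrt{N_j(n)}$.

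We first predict the sample sizes. Choose positive integers $r=r(n)\le n$ with $r\to\infty$ and $r^2/a_j(n)\to0$ for both $j$, and set

$$K_j=K_j(n)=r+\frac{N_j(r)}{a_j(r)}\,a_j(n).$$

Then $K_j$ is $\mathcal F_r$-measurable and $K_j\ge r$. Since $K_j/a_j(n)$ has the same limit as $N_j(n)/a_j(n)$,

$$N_j(n)/K_j\to1\quad\text{and}\quad N_j(r)/K_j\to0\qquad\text{a.s.} \tag{A.2}$$

Also, $\mathbf E|S_j(r)|\le r=o(\sqrt{a_j(n)})$, so $S_j(r)/\sqrt{K_j}\to0$ in probability. By Slutsky's theorem under each $P(\cdot\mid A)$, it suffices to prove the result for the vector $\mathbf V_n$ with coordinates $(S_j(n)-S_j(r))/\sqrt{K_j}$.

Fix $\mathbf t=(t_B,t_W)\in\mathbb R^2$. The characteristic function of $X_j(1)$ satisfies $\varphi_j(u)=1-u^2/2+o(u^2)$. So, with the principal logarithm,

$$q_j(s):=-s\log\varphi_j(t_j/\sqrt s)\to t_j^2/2\qquad\text{as }s\to\infty. \tag{A.3}$$

In particular, there is a constant $C$ such that, for all large $n$, both $q_j$ are defined and bounded in modulus by $C$ on $[r,\infty)$. For these $n$, put $\varepsilon_j(k)=\delta_j(k)\,I(N_j(k)\le2K_j)$ and

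$$M_n=\prod_{k=r+1}^n\exp\Biggl\{\sum_j\varepsilon_j(k)\Bigl(\frac{\mathrm i\,t_jX_j(k)}{\sqrt{K_j}}+\frac{q_j(K_j)}{K_j}\Bigr)\Biggr\}.$$

The $k$th factor is $\mathcal F_k$-measurable. The variables $K_j$ and $\varepsilon_j(k)$ are $\mathcal G_k$-measurable, and at most one of $\varepsilon_B(k),\varepsilon_W(k)$ is nonzero. By (2.1) and the definition of $q_j$, the $k$th factor thus has conditional mean one given $\mathcal G_k$. Moreover, $\sum_k\varepsilon_j(k)\le2K_j$. It follows that

$$\mathbf E(M_n\mid\mathcal F_r)=1\qquad\text{and}\qquad|M_n|\le e^{4C}.$$

For any $A\in\mathcal F$, the bounded martingale $p_k=P(A\mid\mathcal F_k)$ converges in $L^2$, and therefore

$$|\mathbf E(M_nI_A)-P(A)|=\bigl|\mathbf E\bigl(M_n(p_n-p_r)\bigr)\bigr|\le e^{4C}\,\mathbf E|p_n-p_r|\to0. \tag{A.4}$$

By (A.2), almost surely $N_j(n)\le2K_j$ for all large $n$, and then $\varepsilon_j(k)=\delta_j(k)$ for every $k\le n$. For such $n$, (A.2) and (A.3) give

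$$M_n=\exp\Biggl\{\mathrm i\,\mathbf t\cdot\mathbf V_n+\sum_jq_j(K_j)\frac{N_j(n)-N_j(r)}{K_j}\Biggr\}=e^{\mathrm i\,\mathbf t\cdot\mathbf V_n}\,e^{|\mathbf t|^2/2}+o(1).$$

By bounded convergence and (A.4),

$$\mathbf E\bigl(e^{\mathrm i\,\mathbf t\cdot\mathbf V_n}I_A\bigr)\to e^{-|\mathbf t|^2/2}P(A).$$

Lévy's continuity theorem, applied under $P(\cdot\mid A)$, completes the proof. $\square$

PROOF OF THEOREM 4.1. If $m_W>0$, Theorem 3.1 shows that Proposition 4.2 applies with $a_j(n)=n^{m_j/m_B}$. If $m_W=0$, Remark 1 supplies the constants $a_j(n)$. $\square$

PROOF OF THEOREM 5.1. We have

$$\zeta(n)=\sqrt{\lambda_n}\,R_B(n)-\sqrt{1-\lambda_n}\,R_W(n),\qquad\lambda_n=\frac{\sigma_B^2N_W(n)}{\sigma_B^2N_W(n)+\sigma_W^2N_B(n)}.$$

Since $N_B(n)/n$ converges a.s., $\lambda_n$ converges a.s. to a random variable $\lambda\in[0,1]$. Fix $A$ with $P(A)>0$, and apply Theorem 4.1 to the events $A\cap\{\lambda\le x\}$. This shows that, under $P(\cdot\mid A)$, the triple $(R_B(n),R_W(n),\lambda)$ converges in distribution to a triple $(G_B,G_W,\Lambda)$ with independent coordinates, the first two being standard normal. Hence $\zeta(n)$ converges in distribution to $\sqrt\Lambda\,G_B-\sqrt{1-\Lambda}\,G_W$. This variable is standard normal, as one sees by conditioning on $\Lambda$.

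For the second assertion, note that $\hat D_n^2/D_n^2$ is a convex combination of the two ratios $\hat\sigma_j^2(n)/\sigma_j^2$. It is thus enough to show that $\hat\sigma_j^2(n)\to\sigma_j^2$ in probability.

Repeat the proof of Proposition 4.2 with $X_j(k)=(Y_j(k)-\mu_j)^2-\sigma_j^2$, and with the divisors $\sqrt{N_j(n)}$, $\sqrt{K_j}$, $\sqrt s$ replaced by $N_j(n)$, $K_j$, $s$. The law of $X_j(k)$ entered that proof in two places. The bound on the initial segment becomes $\mathbf E|S_j(r)|\le2\sigma_j^2r=o(a_j(n))$. The limit in (A.3) becomes $0$, because $X_j(1)$ is integrable and centered, so that $\varphi_j(u)=1+o(u)$. The limiting characteristic function is therefore $1$, that is, $S_j(n)/N_j(n)\to0$ in probability. Since $\hat Y_j(n)\to\mu_j$ in probability by Theorem 4.1,

$$\hat\sigma_j^2(n)-\sigma_j^2=\frac{S_j(n)}{N_j(n)}-\bigl(\hat Y_j(n)-\mu_j\bigr)^2\to0\qquad\text{in probability.}\qquad\square$$
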